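\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{reduction}{Reduction Lemma}
\newtheorem*{rerouting}{Rerouting Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{comm}[theorem]{Comment}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\as}{asdim}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[On asymptotic dimension of small subsets]{On asymptotic dimension of small subsets of Lie groups and Poincar\'e duality spaces}
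\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a subset of a connected Lie group or of a polycyclic group is small if and only if its asymptotic dimension is less than that of the group. More generally, a subset of finite asymptotic dimension in a coarse Poincar\'e duality space of dimension $n\ge2$ is small if and only if its asymptotic dimension is at most $n-1$. We also prove that the first statement holds for the fundamental group of a closed aspherical manifold exactly when this group has finite asymptotic dimension. These results settle a problem of Banakh, Chervak and Lyaskovska~\cite{BCL}.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Menger and Urysohn says that a closed subset of $\R^n$ is nowhere dense if and only if its dimension is less than $n$~\cite{Engelking}. In coarse geometry the role of dimension is played by Gromov's asymptotic dimension~\cite{Gromov}, and the role of nowhere dense sets is played by the small sets of Bella and Malykhin~\cite{BM}. A subset of a metric space is small if the complement of each of its $t$-neighborhoods is coarsely dense.

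Banakh, Chervak and Lyaskovska proved that $A\subset\R^n$ is small if and only if $\as A<n$~\cite[Theorem~1.2]{BCL}. They deduced the corresponding statement for compactly generated locally compact abelian groups, and they observed that it fails for the free group $F_2$ and for lamplighter groups; see also~\cite{DZ}. They asked whether it holds for all connected Lie groups and for all polycyclic groups~\cite[Problem~1.9]{BCL}. Both answers are positive.

\begin{theorem}\label{thm:lie}
Let $G$ be an almost connected locally compact group (for instance, a connected Lie group) or a virtually polycyclic group. A subset $A\subset G$ is small if and only if $\as A<\as G$.
\end{theorem}

The proof for $\R^n$ in~\cite{BCL} depends on the affine structure. We derive Theorem~\ref{thm:lie} from a result about coarse Poincar\'e duality spaces, a class introduced by Kapovich and Kleiner~\cite{KK} that contains all uniformly contractible manifolds of bounded geometry.

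\begin{theorem}\label{thm:main}
Let $X$ be a coarse $PD(n)$ space (see Definition~\ref{def:pd}) with $n\ge2$, and let $A\subset X$ have finite asymptotic dimension. Then $A$ is small if and only if $\as A\le n-1$.
\end{theorem}

No group acts here, and $X$ itself may have infinite asymptotic dimension. Vanishing of cohomology is not enough to prove Theorem~\ref{thm:main}: Dranishnikov~\cite{Dran} constructed a space of bounded geometry whose asymptotic dimension is finite and exceeds the dimension defined by coarse cohomology. He showed that what matters is whether certain integral cocycles have \emph{bounded} integral primitives. We obtain such primitives from cochains with values in $\T=\R/\Z$. Roughly, we call a space almost acyclic if a $\T$-valued cochain with small coboundary is always close to a coboundary (Definition~\ref{def:aa}).

\begin{reduction}
Let $A$ be a locally finite metric space and let $m\ge 2$. If $\as A\le m$ and $A$ is almost acyclic in degree $m-1$, then $\as A\le m-1$.
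\end{reduction}

In the critical case $m=n$, duality turns almost acyclicity into a statement about flows modulo $1$ in a graph. We call it the Rerouting Lemma. Its proof rests on the orientation theorem with which Thomassen~\cite{Thomassen} settled the weak $3$-flow conjecture.

For Poincar\'e duality groups we obtain a complete answer to the general problem of deciding when the two kinds of smallness agree~\cite[Problem~1.3]{BCL}.

\begin{theorem}\label{thm:pd groups}
Let $G$ be a Poincar\'e duality group of dimension $n\ge2$ with a finite classifying space, such as the fundamental group of a closed aspherical $n$-manifold.
\begin{enumerate}
\item The small subsets of $G$ are exactly the subsets $A$ with $\as A<\as G$ if and only if $\as G<\infty$.
\item If $H\le G$ has infinite index and $\as H<\infty$, then $\as H\le n-1$.
\end{enumerate}
\end{theorem}

Item (2) is an asymptotic analog of Strebel's theorem that such subgroups have cohomological dimension at most $n-1$~\cite{Strebel}. For coarse cohomological dimension and its relation to asymptotic dimension see~\cite{Dran,Margolis}. In the opposite direction, lower bounds for the asymptotic dimension of coarsely separating sets are proved in~\cite{Patil}.

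\section{Preliminaries}

We write $B(x,r)$ for closed balls and $N_r(A)$ for closed neighborhoods. A metric space is \df{locally finite} if its bounded subsets are finite. The \df{mesh} of a cover is the supremum of the diameters of its members. Groups carry their left coarse structure. For $\theta\in\T$ we let $|\theta|$ be the distance from $\theta$ to $0$.

\begin{definition}
A subset $Y$ of a metric space $X$ is \df{large} if $N_r(Y)=X$ for some $r$. A subset $A$ is \df{small} if $Y\setminus A$ is large for every large $Y$.
\end{definition}

Equivalently, $A$ is small if $X\setminus N_t(A)$ is large for every $t$. Indeed, the set $A\cup(X\setminus N_t(A))$ is always large; and if $N_t(Y)=X$, then $X\setminus N_t(A)\subset N_t(Y\setminus A)$.

\begin{definition}
We write $\as X\le m$ if for every $r$ there is a cover of $X$ of finite mesh and multiplicity at most $m+1$ such that each $r$-ball lies in some member. We put $\as\emptyset=-1$.
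\end{definition}

One may require in addition that each $r$-ball meets at most $m+1$ members. It is also equivalent to ask that for every $r$ the space be covered by $m+1$ families of finite mesh, each of them $r$-disjoint. See~\cite{BD} for these facts.

Given a cover $\cW$ as in the definition, we normalize the functions $\min\{r,\dist(x,X\setminus W)\}$, $W\in\cW$, to have sum $1$. This gives the \df{canonical map} from $X$ to the nerve of $\cW$. We regard points of a nerve as probability vectors and use the $\ell^1$-metric. The canonical map is then $4(m+1)/r$-Lipschitz.

We shall use the following results of~\cite{BCL}.

\begin{proposition}[{\cite[1.4--1.6]{BCL}}]\label{prop:bcl}
The property that the small subsets of $X$ are exactly the subsets $A$ with $\as A<\as X$ is invariant under coarse equivalence, and it holds for Euclidean spaces. In any topological group $G$, a subset with $\as A<\as G$ is small.
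\end{proposition}

Now let $X$ be a connected simplicial complex with bounded vertex degrees. As a metric space, $X$ means its vertex set with the path metric. Let $\beta(r)$ be the largest cardinality of an $r$-ball. We write $C_*(X)$ for integral simplicial chains and $C^*_c(X)$ for finitely supported integral cochains, and we also use both with coefficients in $\T$. The \df{support} of a chain or cochain $c$ is the set of vertices of the simplices on which $c$ is non-zero. We let $\|c\|$ be the largest absolute value of a coefficient of $c$, and $\|c\|_Y$ the same maximum taken over the simplices with all vertices in $Y$.

A homomorphism $F$ between groups of integral chains or cochains is \df{controlled} if the image of each simplex is supported within a uniformly bounded distance of that simplex and has uniformly bounded coefficients. In this case there is an integer $D\ge1$ such that
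\begin{equation}\label{eq:control}
\supp Fc\subset N_D(\supp c),\qquad \|Fc\|_Y\le D\,\|c\|_{N_D(Y)}
\end{equation}
for all $Y$ and all $c$ with coefficients in $\Z$ or $\T$.

We say that $X$ is \df{uniformly acyclic} if for every $r$ there is $r'$ such that, for all $x$, each reduced integral cycle supported in $B(x,r)$ bounds in $B(x,r')$. The same then holds with coefficients in $\T$. Indeed, by the universal coefficient theorem, a composite of two inclusions that vanish on reduced integral homology vanishes on reduced homology with any coefficients.

\begin{definition}\label{def:pd}
A connected simplicial complex $X$ with bounded vertex degrees is a \df{coarse $PD(n)$ space} if it is uniformly acyclic and there are controlled chain maps
\[
P\colon C^*_c(X)\to C_{n-*}(X),\qquad Q\colon C_{n-*}(X)\to C^*_c(X)
\]
such that $QP$ and $PQ$ are homotopic to the identity by controlled chain homotopies.
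\end{definition}

This is the definition of~\cite{KK}, with the bound on coefficients made explicit. We write
\begin{equation}\label{eq:duality}
\mathrm{id}=QP+\delta\Phi+\Phi\delta
\end{equation}
and fix one constant $D$ for which \eqref{eq:control} holds for $P$, $Q$ and $\Phi$. If $n\ge1$, then $H^0_c(X)\cong H_n(X)=0$, so $X$ is infinite.

\begin{example}\label{ex:manifold}
A uniformly acyclic combinatorial $n$-manifold with bounded vertex degrees is a coarse $PD(n)$ space. Its finitely supported cochains are the chains of the dual cell complex. Both cell structures have the same barycentric subdivision. The chain equivalences with this subdivision, and the homotopies, are built cell by cell. They can be chosen controlled because there are finitely many combinatorial types of cells.
\end{example}

\begin{example}\label{ex:group}
Let $G$ be a Poincar\'e duality group of dimension $n$ and let $X$ be the universal cover of a finite simplicial classifying space of $G$. Then $C^*_c(X)$ and $C_{n-*}(X)$ are chain homotopy equivalent through maps and homotopies that are equivariant up to the orientation character. By cocompactness these are controlled and $X$ is uniformly acyclic. So $X$ is a coarse $PD(n)$ space.
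\end{example}

\section{The Reduction Lemma}

Let $A$ be a locally finite metric space. A \df{$k$-cochain at scale $S$} is a function on the set of tuples $(x_0,\dots,x_k)\in A^{k+1}$ of diameter at most $S$. Its coboundary is the usual alternating sum. Its support is the set of points that occur in a tuple on which it is non-zero, and $\|\cdot\|$ is the supremum norm.

\begin{definition}\label{def:aa}
Let $k\ge1$. We say that $A$ is \df{almost acyclic in degree $k$} if for all $R,\eps>0$ there are numbers $S\ge R$, $\eta>0$, $L\ge0$ and a function $\rho\colon[0,\infty)\to[0,\infty)$ with the following property. Whenever $h$ is a $\T$-valued $k$-cochain at scale $S$ with $\|\delta h\|\le\eta$ and $\diam\supp h\le d<\infty$, there are $\T$-valued cochains $\gamma$ and $b$ at scale $R$ such that
\begin{enumerate}
\item $h=\gamma+\delta b$ at scale $R$,
\item $\|\gamma\|\le\eps$ and $\supp\gamma\subset N_L(\supp h)$,
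\item $\supp b\subset N_{\rho(d)}(\supp h)$.
\end{enumerate}
\end{definition}

\begin{comm}
It is essential that $S$, $\eta$ and $L$ do not depend on $d$. The proof below uses three covers, each chosen after the constants produced by the previous one. The number $L$ is needed to choose the second cover, whereas $\rho(d)$ is needed only for the third.
\end{comm}

Steps 3 and 4 of the following proof are the quantitative obstruction argument of Dranishnikov~\cite[\S3]{Dran}. Steps 1 and 2 supply the bounded primitive that it requires.

\begin{proof}[Proof of the Reduction Lemma]
Let $\lambda>0$ be arbitrary. Take a cover $\cU$ of $A$ by non-empty sets, of finite mesh and multiplicity at most $m+1$, whose canonical map $u\colon A\to N$ to the nerve is $1/\lambda$-Lipschitz. Order $\cU$ linearly, choose points $x_U\in U$, and put $R=2\mesh\cU+1$. A cochain at scale $R$ gives a simplicial cochain on $N$: its value on $U_0<\dots<U_k$ is its value on $(x_{U_0},\dots,x_{U_k})$. This operation commutes with $\delta$.

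Let $S,\eta,L,\rho$ be given by Definition~\ref{def:aa} for $k=m-1$, this $R$, and $\eps=1/(2m+2)$. We may assume that $\eta\le1/4$. Take a second cover $\cW$ of finite mesh such that each ball of radius $L+S$ meets at most $m+1$ members and the canonical map $f$ is $\eta/S$-Lipschitz. For $x\in A$ let $\pi(x)$ be a member of $\cW$ that contains $x$. We regard $\pi(x)$ also as a probability vector. Put
\[
d=\mesh\cW+2S,\qquad E=R+S+L+\rho(d).
\]

Finally, take a third cover $\cV$ of finite mesh and multiplicity at most $m+1$ such that for each $W\in\cW$ the set $N_E(W)$ lies in some $\kappa(W)\in\cV$. Order $\cV$ linearly and let $K$ be its nerve. The set $p(U)=\kappa(\pi(x_U))$ contains $B(x_U,R)$. Hence $p$ defines a simplicial map $N\to K$. We shall push $p$ into the $(m-1)$-skeleton of $K$.

\smallskip
\emph{Step 1: almost cocycles.}
Let $\omega=(W_0,\dots,W_m)$ be a tuple of distinct members of $\cW$. For probability vectors $y_0,\dots,y_m$ on $\cW$ put
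\[
\zeta_\omega(y_0,\dots,y_m)=\det\bigl(y_i(W_j)\bigr)_{i,j}.
\]
Then $|\zeta_\omega|\le1$. Suppose that the supports of $y_0,\dots,y_{m+1}$ have at most $m+1$ elements in all. We claim that $\delta\zeta_\omega(y_0,\dots,y_{m+1})=0$. If some $W_j$ lies in none of the supports, then every term vanishes. Otherwise $\sum_jy_i(W_j)=1$ for each $i$. In that case the coboundary is the determinant of the matrix $(y_i(W_j))$ with a column of ones added, and this column is the sum of the others.

Define a real $(m-1)$-cochain at scale $S$ by
\[
h_\omega(x_0,\dots,x_{m-1})=\sum_{i=0}^{m-1}(-1)^i\,
\zeta_\omega\bigl(f(x_0),\dots,f(x_i),\pi(x_i),\dots,\pi(x_{m-1})\bigr).
\]
We have $\|h_\omega\|\le m$. A set of diameter at most $S$ meets at most $m+1$ members of $\cW$, so the claim and the prism formula give
\[
\delta h_\omega=\pi^*\zeta_\omega-f^*\zeta_\omega\quad\text{at scale }S.
\]
The cochain $\pi^*\zeta_\omega$ is integral. Subtracting the first row of the determinant from the others shows that $\|f^*\zeta_\omega\|\le\eta^m\le\eta$.

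If $h_\omega$ or $f^*\zeta_\omega$ is non-zero on a tuple, then this tuple meets every $W_j$. In particular $\diam\supp h_\omega\le d$. We apply Definition~\ref{def:aa} to $h_\omega$ modulo $\Z$ and lift the resulting cochains to $(-\frac12,\frac12]$. We obtain real cochains $\gamma_\omega,b_\omega$ at scale $R$ such that
\begin{itemize}
\item[(a)] $h_\omega-\gamma_\omega-\delta b_\omega$ is integral and $\|\gamma_\omega\|\le\eps$,
\item[(b)] $h_\omega$, $f^*\zeta_\omega$ and $\gamma_\omega$ are supported in $\bigcap_jN_{L+S}(W_j)$,
\item[(c)] $b_\omega$ is supported in $\bigcap_jN_{\rho(d)+S}(W_j)$.
\end{itemize}

\smallskip
\emph{Step 2: a bounded integral primitive.}
Let $\sigma=(V_0<\dots<V_m)$ be an $m$-simplex of $K$, and let $\sigma^*$ be the cochain that equals $1$ on $\sigma$ and $0$ on the other simplices. In this step, sums run over the finitely many $\omega$ with $\kappa(W_j)=V_j$ for all $j$. Different such $\omega$ have different sets of entries. By (b) and the choice of $\cW$, in each of the sums $\sum h_\omega$, $\sum f^*\zeta_\omega$ and $\sum\gamma_\omega$ at most one term is non-zero on any given tuple.

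Let $b$ be the pointwise fractional part of $\sum b_\omega$. Define a cochain on $N$ by
\[
c_\sigma=\sum h_\omega-\sum\gamma_\omega-\delta b.
\]
By (a) it is integral, and $\|c_\sigma\|\le m+\eps+m\le 2m+1$. On $N$ we have $p^*\sigma^*=\sum\pi^*\zeta_\omega$. Therefore
\[
p^*\sigma^*-\delta c_\sigma=\sum f^*\zeta_\omega+\delta\sum\gamma_\omega .
\]
The left side is integral, and the right side has norm at most $\eta+(m+1)\eps<1$. Hence
\begin{equation}\label{eq:primitive}
\delta c_\sigma=p^*\sigma^*.
\end{equation}

Suppose that $c_\sigma(\tau)\ne0$ and that $U$ is a vertex of $\tau$. By (b) and (c) there is an $\omega$ in the sum such that $x_U\in N_E(W_j)$ for all $j$. Thus $x_U\in V_0\cap\dots\cap V_m$, and no other member of $\cV$ contains $x_U$. If $U'$ is equal or adjacent to $U$, then $x_U\in p(U')$, so $p(U')$ is a vertex of $\sigma$. Since $m\ge2$, any two $(m-1)$-faces of an $m$-simplex have a common vertex. We conclude that
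\begin{itemize}
\item[(d)] if $c_\sigma(\tau)\neq0$, then $p$ maps each simplex containing $\tau$ into $\sigma$,
\item[(e)] for each simplex of $N$ there is at most one $\sigma$ such that $c_\sigma$ is non-zero on this simplex or on one of its faces.
\end{itemize}

\smallskip
\emph{Step 3: removing the top simplices.}
We define a map $g\colon N\to K^{(m-1)}$. On the $(m-2)$-skeleton, and on the $(m-1)$-simplices on which all $c_\sigma$ vanish, put $g=p$. If $c_\sigma(\tau)\ne0$, then $p(\tau)\subset\partial\sigma$ by (d). In this case let $g|_\tau\colon\tau\to\partial\sigma$ agree with $p$ on $\partial\tau$ and be such that the cycle $g|_\tau-p|_\tau$ represents $-c_\sigma(\tau)\in H_{m-1}(\partial\sigma)=\Z$.

Let $\Delta$ be an $m$-simplex of $N$. If all $c_\sigma$ vanish on its faces, then $p(\Delta)\subset K^{(m-1)}$ by \eqref{eq:primitive}, and we put $g=p$ on $\Delta$. Otherwise let $\sigma$ be as in (e). Then $g$ maps $\partial\Delta$ to the sphere $\partial\sigma$ with degree $p^*\sigma^*(\Delta)-\delta c_\sigma(\Delta)=0$. So it extends to a map $\Delta\to\partial\sigma$.

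Identify the simplices with standard simplices by means of the orders on $\cU$ and $\cV$. Each choice made above is then specified by a map between the vertex sets of two standard simplices and by at most $m+1$ integers of absolute value at most $2m+1$. We make one choice for each set of such data, once and for all. Thus the restrictions of $g$ to simplices belong to a finite list of continuous maps that depends only on $m$.

\smallskip
\emph{Step 4: the new cover.}
Let $y,y'\in N$ be at distance $\theta<2$. The normalization of the vector $\min\{y,y'\}$ lies in a common simplex with each of them and is within $\theta$ of both. By Step 3 there is $\theta_m>0$, depending only on $m$, such that
\[
\|y-y'\|_1\le\theta_m\quad\Longrightarrow\quad\|g(y)-g(y')\|_1<1/m.
\]

For $V\in\cV$ let $O_V$ be the set of $x\in A$ for which the $V$-coordinate of $g(u(x))$ is positive. These sets form a cover of multiplicity at most $m$. If $x\in O_V$, then $V$ meets $p(U)$ for some $U\ni x$, so $\dist(x,V)\le R+\mesh\cV$. Hence this cover has finite mesh. Some coordinate of $g(u(x))$ is at least $1/m$, so the ball $B(x,\theta_m\lambda)$ lies in some $O_V$. As $\lambda$ was arbitrary, $\as A\le m-1$.
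\end{proof}

\section{The Rerouting Lemma}

In this section we show that a flow modulo $1$ whose sources are weak near a small set can be replaced by a flow that is itself weak near that set.

\begin{rerouting}
Let $A$ be a small subset of a coarse $PD(n)$ space $X$, where $n\ge2$. For all $t,\eps>0$ there are $s\ge t$, $\eta>0$ and $L$ with the following property. For each $a\in C_1(X;\T)$ with $\|\partial a\|_{N_s(A)}\le\eta$ there is $a'\in C_1(X;\T)$ such that
\[
\partial a'=\partial a,\qquad \|a'\|_{N_t(A)}\le\eps,\qquad \supp a'\subset N_L(\supp a).
\]
\end{rerouting}

\subsection{Flows in finite graphs}

Here graphs are finite and may have multiple edges but no loops. The \df{connectivity} of two vertices is the least number of edges in a cut that separates them. Being equal or having connectivity at least $\lambda$ is an equivalence relation on the vertices. We call its classes \df{$\lambda$-classes}. We need two theorems from graph theory.

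\begin{theorem}[Thomassen \cite{Thomassen}]\label{thm:thomassen}
Let $k\ge2$ and let $\Gamma$ be a $(2k^2+k)$-edge-connected graph. If $o\colon V(\Gamma)\to\Z/k$ satisfies $\sum_vo(v)\equiv|E(\Gamma)|\pmod k$, then $\Gamma$ has an orientation in which each vertex $v$ has outdegree $o(v)$ modulo $k$.
\end{theorem}

\begin{theorem}[Lov\'asz \cite{Lovasz}; see also \cite{Mader}]\label{thm:lovasz}
Let $v$ be a vertex of a graph in which all degrees are even. The edges at $v$ can be paired so that the following operation preserves the connectivity of any two other vertices: delete $v$, replace each pair $xv,vy$ by an edge $xy$, and discard loops.
\end{theorem}

The induction in the next proof, which alternates splitting and contraction, follows the one used by Chekuri and Shepherd to pack Steiner forests~\cite{CS}.

\begin{lemma}\label{lem:flow}
For each $\eps>0$ there is an integer $\lambda\ge1$ with the following property. Let $\Gamma$ be a graph with even degrees and let $\mu\colon V(\Gamma)\to\T$ have sum zero on each $\lambda$-class. Then $\mu=\partial a$ for some $a\in C_1(\Gamma;\T)$ with $\|a\|\le\eps$.
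\end{lemma}

\begin{proof}
Take an odd $k\ge3$ with $2/k\le\eps$. Put $q=2k^2+k$ and $\lambda=2q$.

We first show that the conclusion holds for any $q$-edge-connected graph and any $\mu$ with total sum zero. Working inward from the leaves of a spanning tree, we find a chain $a_0$ with $\|a_0\|\le1/k$ such that $\mu-\partial a_0$ has values in $\frac1k\Z/\Z$. (At the root this is automatic, since the total sum is zero.) Write $\mu-\partial a_0=\nu/k$, where $\nu$ has values in $\Z/k$. As $k$ is odd, we may apply Theorem~\ref{thm:thomassen} with $o(v)=(\deg v-\nu(v))/2$. In the resulting orientation the indegree minus the outdegree is $\nu$ modulo $k$. Adding to $a_0$ the value $1/k$ along each oriented edge gives the required chain.

We now prove the lemma by induction on the number of vertices. The case of one vertex is trivial.

Suppose that some vertex $v$ has degree less than $\lambda$. Then $\{v\}$ is a $\lambda$-class, so $\mu(v)=0$. Remove $v$ by Theorem~\ref{thm:lovasz}. The degrees stay even and the other $\lambda$-classes are unchanged. We solve the problem in the new graph and send the value on each new edge along the corresponding path through $v$.

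Otherwise $\Gamma$ has at least $q|V(\Gamma)|$ edges. Let $Y$ be a minimal set of at least two vertices that spans at least $q(|Y|-1)$ edges. Each non-empty proper subset $Y'$ of $Y$ spans at most $q(|Y'|-1)$ edges. It follows that the graph induced on $Y$ is $q$-edge-connected. Contract $Y$ to a vertex and delete the edges inside it. The degrees stay even, and the preimage of each new $\lambda$-class is a union of old ones. By induction there is a chain $a_1$ on the edges not inside $Y$ such that $\|a_1\|\le\eps$ and $\mu-\partial a_1$ vanishes off $Y$. The sum of $\mu-\partial a_1$ over $Y$ is zero, and we finish by applying the first part to the graph induced on $Y$.
\end{proof}

\subsection{Cuts in coarse Poincar\'e duality spaces}

Let $X$ be a coarse $PD(n)$ space with $n\ge2$.

\begin{lemma}\label{lem:cut}
For each integer $\lambda\ge1$ there is an integer $r$ with the following property. Let $C$ and $F$ be finite sets of vertices of $X$, where $C$ spans a connected subgraph. Suppose that fewer than $\lambda$ edges with both ends in $N_r(C)$ join $F$ to its complement. Then $|C\cap F|\le r$ or $|C\setminus F|\le r$.
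\end{lemma}

\begin{proof}
Let $z$ be an integral $1$-cocycle whose support has diameter at most $\lambda$. Then $Pz$ is a cycle of degree $n-1\ge1$, so $Pz=\partial w$ with $w$ supported near $z$. By \eqref{eq:duality}, $z=\delta(Qw+\Phi z)$. Hence there is $M\ge1$, depending only on $\lambda$ and $X$, such that $z$ is the coboundary of a function supported on at most $M$ vertices. Put $r=\lambda M+1$.

Let $\chi$ be the characteristic function of $F$. On the edges where $\delta\chi\ne0$, consider the equivalence relation generated by lying in a common $2$-simplex. Each class is a connected set of edges, and the restriction of $\delta\chi$ to a class is a cocycle.

A class that touches $C$ cannot leave $N_r(C)$, since it would then have at least $\lambda$ edges inside $N_r(C)$. So fewer than $\lambda$ classes touch $C$, and each of them has fewer than $\lambda$ edges. Write the restrictions of $\delta\chi$ to these classes as $\delta\chi_i$, where $|\supp\chi_i|\le M$. Then $\chi-\sum_i\chi_i$ is constant on $C$. Thus $\chi$ is constant on $C$ outside a set of at most $\lambda M$ vertices.
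\end{proof}

\begin{proof}[Proof of the Rerouting Lemma]
Let $\lambda$ be given by Lemma~\ref{lem:flow} for $\eps/4$, and let $r$ be given by Lemma~\ref{lem:cut} for $\lambda$. Put $s=t+r$ and $Z=X\setminus N_s(A)$. Since $A$ is small, there is $\ell$ with $N_\ell(Z)=X$. Put
\[
\eta=\frac{\eps}{2\beta(\ell)},\qquad L=\ell+2r.
\]
For each vertex $v$ choose a nearest point $z(v)\in Z$ and a geodesic $g_v$ from $z(v)$ to $v$.

Let $a$ be as in the statement. We first move its sources into $Z$. Put $a_1=\sum_v\partial a(v)\,g_v$. The path $g_v$ is trivial if $v\in Z$, and $|\partial a(v)|\le\eta$ otherwise. Each edge lies on at most $\beta(\ell)$ of the paths, so $\|a_1\|\le\eps/2$. The remaining sources are
\begin{equation}\label{eq:sources}
\mu=\partial a-\partial a_1=\sum_{[v,v']}a([v,v'])\bigl(z(v')-z(v)\bigr),
\end{equation}
where each edge is taken with one orientation.

Let $\Gamma$ be obtained from the graph induced on $N_L(\supp a)$ as follows. Each edge with both ends in $N_t(A)$ is replaced by two parallel edges, and each other edge by $2\lambda$ parallel edges. All degrees in $\Gamma$ are even.

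Suppose that $a([v,v'])\ne0$. We claim that $z(v)$ and $z(v')$ lie in the same $\lambda$-class of $\Gamma$. If not, there is a set $F$ that contains $z(v)$ but not $z(v')$ and is left by fewer than $\lambda$ edges of $\Gamma$. The balls $B(z(v),r)$ and $B(z(v'),r)$ miss $N_t(A)$, so all their edges have multiplicity $2\lambda$. Hence the first ball lies in $F$ and the second misses $F$. Each of them has more than $r$ vertices, because $X$ is infinite and connected. Let $C$ be the union of the two balls with $g_v$ and $g_{v'}$. Then $C$ is connected and $N_r(C)\subset V(\Gamma)$. This contradicts Lemma~\ref{lem:cut}.

By the claim and \eqref{eq:sources}, $\mu$ has sum zero on each $\lambda$-class. Lemma~\ref{lem:flow} gives a chain in $\Gamma$ with boundary $\mu$ and norm at most $\eps/4$. Adding its values on parallel edges, we get a chain $a_2$ in $X$ with $\partial a_2=\mu$ and $\|a_2\|_{N_t(A)}\le\eps/2$. The chain $a'=a_1+a_2$ has the required properties.
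\end{proof}

\section{Small subsets have small asymptotic dimension}

Throughout this section $X$ is a coarse $PD(n)$ space with $n\ge2$.

\begin{proposition}\label{prop:aa}
A small subset $A\subset X$ is almost acyclic in every degree $k\ge n-1$.
\end{proposition}

\begin{proof}
We may assume that $A\ne\emptyset$. Let $R,\eps>0$ be given.

\smallskip
\emph{Comparison maps.}
Let $T_*(X)$ be the integral chain complex generated by all tuples of vertices of $X$. Let $T_*^R(A)$ be the subcomplex generated by the tuples in $A$ of diameter at most $R$. A linear order on the vertices gives a chain map $\iota\colon C_*(X)\to T_*(X)$.

By uniform acyclicity and induction on the degree, we construct a chain map $\varphi\colon T^R_*(A)\to C_*(X)$ in degrees at most $k$ that is the identity on vertices. At each stage we fill cycles with bounded coefficients in balls of bounded radius. Up to isomorphism there are finitely many such problems, so the fillings can be taken with bounded coefficients as well.

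Next put $\Psi=0$ in degree $0$. For a tuple $x=(x_0,\dots,x_j)$ in $T^R_j(A)$ with $1\le j\le k$, let $\Psi x\in T_{j+1}(X)$ be the cone with apex $x_0$ over the cycle $x-\iota\varphi x-\Psi\partial x$. Then
\begin{equation}\label{eq:psi}
x=\iota\varphi x+\partial\Psi x+\Psi\partial x.
\end{equation}
There is $t\ge R+1$ such that, for every such $x$, the chains $\varphi x$ and $\Psi x$ involve only points of $B(x_0,t)$ and have $\ell^1$-norm at most $t$.

\smallskip
\emph{Constants.}
Put $\eps'=\eps/(3tD)$. Apply the Rerouting Lemma to $t+D$ and $\eps'$ to obtain $s$, $\eta'$ and $L'$. Since $A$ is small, we may enlarge $L'$ so that each vertex is within $L'$ of $X\setminus N_{t+D}(A)$. Put
\[
t'=s+D,\qquad S=2t+2t',\qquad \eta=\min\{\eta'/D,\ \eps'\}.
\]

\smallskip
\emph{The decomposition on $X$.}
Let $h$ be a $\T$-valued $k$-cochain on $A$ at scale $S$, with $\|\delta h\|\le\eta$ and $\diam\supp h\le d$. Let $\nu\colon N_{t'}(A)\to A$ be a nearest point map. Define $\tilde h=\nu^*h$ on the tuples in $N_{t'}(A)$ of diameter at most $2t$, and $\tilde h=0$ on all other tuples. Then $|\delta\tilde h|\le\eta$ on the tuples in $N_{t'}(A)$ of diameter at most $2t$. In particular, the cochain $e=\iota^*\tilde h\in C_c^k(X;\T)$ satisfies $\|\delta e\|_{N_{t'}(A)}\le\eta$.

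Consider the chain $a=Pe$, which has degree $n-k\le1$. We claim that there is a chain $a'$ such that $a-a'$ is a reduced cycle and
\[
\|a'\|_{N_{t+D}(A)}\le\eps',\qquad\supp a'\subset N_{L'}(\supp a).
\]
If $a=0$, which is always the case when $k>n$, take $a'=0$. If $k=n$, let $a'$ consist of one vertex of $N_{L'}(\supp a)\setminus N_{t+D}(A)$, with coefficient equal to the sum of the coefficients of $a$. If $k=n-1$, then $\partial a=P\delta e$ satisfies $\|\partial a\|_{N_s(A)}\le D\eta\le\eta'$, and the Rerouting Lemma gives $a'$.

By uniform acyclicity, $a-a'=\partial w$, where $w$ is supported within a distance of $\supp h$ that is bounded in terms of $d$ and the constants above. By \eqref{eq:duality},
\[
e=\gamma'+\delta b',\qquad\text{where}\quad \gamma'=Qa'+\Phi\delta e,\quad b'=Qw+\Phi e.
\]
By \eqref{eq:control} we have $\|\gamma'\|_{N_t(A)}\le D\eps'+D\eta\le2\eps/(3t)$.

\smallskip
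\emph{The decomposition on $A$.}
Evaluating $\tilde h$ on \eqref{eq:psi}, we obtain $h=\gamma+\delta b$ at scale $R$, where
\[
\gamma=\varphi^*\gamma'+\Psi^*\delta\tilde h,\qquad b=\varphi^*b'+\Psi^*\tilde h .
\]
Here $\|\gamma\|\le 2\eps/3+t\eta\le\eps$. Each operation that leads from $h$ to $\gamma$ enlarges supports by an amount independent of $h$ and $d$. The same is true for $b$, except for the choice of $w$. This gives the number $L$ and the function $\rho$ required in Definition~\ref{def:aa}.
\end{proof}

The converse direction is a standard homological argument.

\begin{lemma}\label{lem:lower}
If $A\subset X$ is not small, then $\as A\ge n$.
\end{lemma}

\begin{proof}
Some neighborhood $Y=N_t(A)$ contains balls of every radius. Let $X_Y$ be the full subcomplex spanned by $Y$. Suppose that $\as Y=\as A\le n-1$. Then $Y$ has a partition of finite mesh such that each simplex of $X_Y$ meets at most $n$ parts. Collapsing the parts to vertices gives a simplicial map $q$ from $X_Y$ onto a complex $M$ of dimension at most $n-1$.

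By uniform acyclicity there are a chain map $\psi\colon C_*(M)\to C_*(X)$ that sends each part to one of its points, and a chain homotopy $H$ between $\psi q_*$ and the inclusion, such that $H$ moves supports a bounded distance. Since $q_*$ vanishes in degree $n$, each $n$-simplex $\sigma$ of $X_Y$ satisfies $\sigma=\partial H\sigma+H\partial\sigma$.

For a vertex $v$, the cochain $Qv$ is an $n$-cocycle. Therefore $Qv=\delta H^*Qv$ on $X_Y$. Choose $v$ to be the center of a sufficiently large ball contained in $Y$, and extend $H^*Qv$ by zero. This cochain is finitely supported, and the equality now holds on all of $X$. Thus $PQv$ is a boundary. This is impossible, since $PQv$ is homologous to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be small and let $m=\as A<\infty$. If $m\ge n$, then $A$ is almost acyclic in degree $m-1$ by Proposition~\ref{prop:aa}. The Reduction Lemma then gives $\as A\le m-1$, a contradiction. Hence $\as A\le n-1$. The converse is Lemma~\ref{lem:lower}.
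\end{proof}

\section{Small subsets of groups}

\subsection{Lie groups and polycyclic groups}

\begin{lemma}\label{lem:groups}
Let $G$ be a topological group of finite asymptotic dimension that is coarsely equivalent to a coarse $PD(n)$ space $X$, where $n\ge2$. Then $A\subset G$ is small if and only if $\as A<\as G$.
\end{lemma}

\begin{proof}
Coarse equivalences preserve smallness and the asymptotic dimension of subsets. If $A$ is small, then Theorem~\ref{thm:main} gives $\as A\le n-1$, while $\as G=\as X\ge n$ by Lemma~\ref{lem:lower}. The converse is part of Proposition~\ref{prop:bcl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
An almost connected locally compact group has a compact normal subgroup whose quotient is a Lie group with finitely many components; see~\cite{CH}. A virtually polycyclic group has a subgroup of finite index that is a cocompact lattice in a connected solvable Lie group~\cite[Theorem~4.28]{Rag}. In both cases $G$ is coarsely equivalent to a connected Lie group. By Proposition~\ref{prop:bcl} we may assume that $G$ is such a group.

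Let $K\le G$ be a maximal compact subgroup, and give $G/K$ an invariant Riemannian metric. Then $G$ is coarsely equivalent to $G/K$, which is diffeomorphic to $\R^n$ for some $n$. By Carlsson and Goldfarb~\cite{CG}, $G/K$ has finite asymptotic dimension.

If $n\le1$, then $G/K$ is a Euclidean space and Proposition~\ref{prop:bcl} applies. Let $n\ge2$. Being homogeneous and contractible, $G/K$ has bounded geometry and is uniformly contractible. A complete Riemannian manifold of bounded geometry has a smooth triangulation with bounded vertex degrees whose standard path metric is bi-Lipschitz equivalent to the Riemannian one (\cite{Attie}; see also~\cite{Bowditch}). By Example~\ref{ex:manifold}, such a triangulation of $G/K$ is a coarse $PD(n)$ space. We conclude by Lemma~\ref{lem:groups}.
\end{proof}

\subsection{Groups of infinite asymptotic dimension}

There are closed aspherical manifolds whose fundamental groups have infinite asymptotic dimension~\cite{Sapir}. The next result therefore shows that the finiteness assumption in Theorem~\ref{thm:main} cannot be omitted.

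\begin{proposition}\label{prop:infinite}
A finitely generated group $G$ with $\as G=\infty$ has a small subset $A$ with $\as A=\infty$.
\end{proposition}

\begin{proof}
Fix a word metric and put $r_j=100^j$. We call $B(y,r_j)$ a ball of \emph{level} $j$, and $B(y,2r_j)$ its \emph{double}.

Fix $J\ge1$ and let $\cB_J=\{B(1,r_J)\}$. For $j=J-1,\dots,1$ choose a maximal family $\cB_j$ of balls of level $j$ such that
\begin{enumerate}
\item their doubles are pairwise disjoint and lie in $B(1,r_J)$,
\item each of their doubles is contained in or disjoint from each ball of $\cB_i$, for all $i>j$.
\end{enumerate}
Any two chosen balls are nested or disjoint. For a chosen ball $B$, let $B^\circ$ be what remains of $B$ after removing all chosen balls of lower level.

\smallskip
\emph{Claim. For every $k\ge1$, each $x\in B^\circ$ is within $14r_k$ of a point whose distance from $B^\circ$ is at least $r_k$.}

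If $B$ has level at most $k$, take any point at distance $3r_k$ from $x$. Otherwise move at most $10r_k$ from $x$ toward the center of $B$, reaching a point $y$ with $B(y,10r_k)\subset B$. By the maximality of $\cB_k$, one of two cases occurs.

In the first case, $B(y,2r_k)$ meets the double of some $B'\in\cB_k$. Then the center of $B'$ is the required point. In the second case, $B(y,2r_k)$ meets a chosen ball $B'$ of level greater than $k$ and is not contained in it. Then $B'$ is a proper subset of $B$. From a point of $B'\cap B(y,2r_k)$ we move at most $r_k$ toward the center of $B'$ and reach a point whose $r_k$-ball lies in $B'$. This proves the claim.

\smallskip
List the finite sets $B^\circ$, for all $B$ and all $J$, as $F_1,F_2,\dots$. Choose left translates $g_iF_i$ such that the $i$th and the $j$th are at distance greater than $i+j$ whenever $i\ne j$. Let $A$ be their union. For each $k$, all but finitely many translates are at distance greater than $15r_k$ from the others. By the claim, the points at distance at least $r_k$ from $A$ form a large set. So $A$ is small.

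Suppose that $\as A\le m<\infty$. We show that $\as G\le2m+1$, which is a contradiction. Given $s$, choose $k$ with $r_k>s$, and let $J>k$. For a chosen ball $B$ of level at least $k$, let $B^*$ be obtained from $B$ by removing the chosen balls whose level is at least $k$ and lower than that of $B$. The sets $B^*$ partition $B(1,r_J)$.

We have $B^*\subset N_{r_k}(B^\circ)$. Indeed, a point of $B^*\setminus B^\circ$ lies in a maximal chosen ball $B'\subsetneq B$, whose level $j$ is less than $k$. By (1) and (2), any point at distance $r_j+1$ from the center of $B'$ lies in $B^\circ$.

Let the \emph{depth} of $B$ be the number of chosen balls that properly contain it. Suppose that $B_1\ne B_2$ have levels at least $k$ and depths of the same parity. Either they are disjoint, or they are nested with a third chosen ball strictly between them. In both cases (1) and (2) give $\dist(B_1^*,B_2^*)>r_k>s$.

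Each $B^*$ is isometric to a subset of $N_{r_k}(A)$. So it is covered by $m+1$ families, each $s$-disjoint, whose mesh is bounded independently of $B$ and $J$. Treating the two parities separately, we cover $B(1,r_J)$ by $2m+2$ such families. A diagonal argument as $J\to\infty$ gives such a cover of $G$; see~\cite[Proposition~2.5]{BCL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pd groups}]
By Example~\ref{ex:group}, $G$ is coarsely equivalent to a coarse $PD(n)$ space. Item (1) follows from Lemma~\ref{lem:groups} and Proposition~\ref{prop:infinite}.

For (2), note that $N_t(H)$ is a finite union of cosets $Hg$. Hence it misses some coset $Hg_0$, and every point of $N_t(H)$ lies within $t+\dist(1,g_0)$ of $Hg_0$. Thus $H$ is small, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Open questions}

The conclusion of Theorem~\ref{thm:lie} fails for lamplighter groups~\cite[Remark~1.8]{BCL}. We do not know whether it characterizes the polycyclic groups among the solvable ones.

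\begin{question}
Let $G$ be a finitely generated solvable group in which every small subset $A$ satisfies $\as A<\as G$. Is $G$ polycyclic?
\end{question}

Our proof does not control the mesh of the covers linearly, since it passes through three unrelated scales. Call a set $A$ \df{porous} if there is $C$ such that every point lies within $Ct$ of the complement of $N_t(A)$, for all $t\ge1$.

\begin{question}
Let $G$ be a connected Lie group with a left-invariant Riemannian metric and a maximal compact subgroup $K$. Is the asymptotic Assouad--Nagata dimension of every porous subset of $G$ less than $\dim G/K$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Attie}
O.~Attie.
\newblock Quasi-isometry classification of some manifolds of bounded geometry.
\newblock {\em Math. Z.}, 216:501--527, 1994.

\bibitem{BCL}
T.~Banakh, O.~Chervak, and N.~Lyaskovska.
\newblock Asymptotic dimension and small subsets in locally compact topological groups.
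\newblock {\em Geom. Dedicata}, 169:383--396, 2014.
\newblock Numbering as in arXiv:1210.6747.

\bibitem{BD}
G.~Bell and A.~Dranishnikov.
\newblock Asymptotic dimension.
\newblock {\em Topology Appl.}, 155(12):1265--1296, 2008.

\bibitem{BM}
A.~Bella and V.~I. Malykhin.
\newblock Small, large and other subsets of a group.
\newblock {\em Questions Answers Gen. Topology}, 17:183--197, 1999.

\bibitem{Bowditch}
B.~H. Bowditch.
\newblock Bilipschitz triangulations of riemannian manifolds.
\newblock Preprint, University of Warwick.

\bibitem{CG}
G.~Carlsson and B.~Goldfarb.
\newblock On homological coherence of discrete groups.
\newblock {\em J. Algebra}, 276:502--514, 2004.

\bibitem{CS}
C.~Chekuri and F.~B. Shepherd.
\newblock Approximate integer decompositions for undirected network design problems.
\newblock {\em SIAM J. Discrete Math.}, 23(1):163--177, 2008.

\bibitem{CH}
Y.~Cornulier and P.~de~la Harpe.
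\newblock {\em Metric geometry of locally compact groups}.
\newblock European Mathematical Society, Z\"urich, 2016.

\bibitem{DZ}
D.~Dikranjan and N.~Zava.
\newblock Categories of coarse groups: quasi-homomorphisms and functorial coarse structures.
\newblock arXiv:1905.05474, 2019.

\bibitem{Dran}
A.~Dranishnikov.
\newblock Cohomological approach to asymptotic dimension.
\newblock {\em Geom. Dedicata}, 141:59--86, 2009.
\newblock Numbering as in arXiv:math/0608215.

\bibitem{Engelking}
R.~Engelking.
\newblock {\em Theory of dimensions finite and infinite}.
\newblock Heldermann Verlag, Lemgo, 1995.

\bibitem{Gromov}
M.~Gromov.
\newblock Asymptotic invariants of infinite groups.
\newblock In {\em Geometric group theory, Vol.~2}, London Math. Soc. Lecture Note Ser. 182. Cambridge Univ. Press, 1993.

\bibitem{KK}
M.~Kapovich and B.~Kleiner.
\newblock Coarse Alexander duality and duality groups.
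\newblock {\em J. Differential Geom.}, 69(2):279--352, 2005.

\bibitem{Lovasz}
L.~Lov\'asz.
\newblock On some connectivity properties of Eulerian graphs.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 28:129--138, 1976.

\bibitem{Mader}
W.~Mader.
\newblock A reduction method for edge-connectivity in graphs.
\newblock {\em Ann. Discrete Math.}, 3:145--164, 1978.

\bibitem{Margolis}
A.~Margolis.
\newblock Coarse homological invariants of metric spaces.
\newblock arXiv:2411.04745, 2024.

\bibitem{Patil}
H.~Patil.
\newblock A finitary approach to coarse separation of Euclidean spaces.
\newblock arXiv:2607.03230, 2026.

\bibitem{Rag}
M.~S. Raghunathan.
\newblock {\em Discrete subgroups of Lie groups}.
\newblock Springer-Verlag, 1972.

\bibitem{Sapir}
M.~Sapir.
\newblock A Higman embedding preserving asphericity.
\newblock {\em J. Amer. Math. Soc.}, 27(1):1--42, 2014.

\bibitem{Strebel}
R.~Strebel.
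\newblock A remark on subgroups of infinite index in Poincar\'e duality groups.
\newblock {\em Comment. Math. Helv.}, 52:317--324, 1977.

\bibitem{Thomassen}
C.~Thomassen.
\newblock The weak 3-flow conjecture and the weak circular flow conjecture.
\newblock {\em J. Combin. Theory Ser. B}, 102(2):521--529, 2012.

\end{thebibliography}

\end{document}
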